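# A short variational proof of the $C^r$ closing lemma for partially hyperbolic diffeomorphisms with one-dimensional center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Shi proved the $C^r$ closing lemma, in both the general and the volume-preserving setting, for partially hyperbolic diffeomorphisms with one-dimensional center. We give a short proof of both statements. We minimize a penalized return distance and show that the first-order conditions at the minimum are contradictory unless the orbit closes. The proof uses no invariant manifolds, shadowing, degree theory, accessibility or ergodicity.

## 1. Introduction

Let $M$ be a closed smooth manifold of dimension $d\ge2$, with a smooth positive volume density $m$. Fix $r\in\{1,2,\dots,\infty\}$. Throughout, $\mathcal D$ denotes either $\mathrm{Diff}^r(M)$ or its volume-preserving subgroup $\mathrm{Diff}^r_m(M)$, with the $C^r$ topology.

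A diffeomorphism $f$ is *partially hyperbolic* if there are a continuous $Df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and an integer $\ell\ge1$ such that
$$|Df^\ell v^s|<\min\{1,|Df^\ell v^c|\},\qquad \max\{1,|Df^\ell v^c|\}<|Df^\ell v^u|$$
for all unit vectors $v^s,v^c,v^u$ in the respective bundles over a common point. Let $\mathcal P\subset\mathcal D$ be the set of such maps with $\dim E^c=1$.

A point $x$ is *non-wandering*, written $x\in\Omega(f)$, if $y_n\to x$ and $f^{k_n}y_n\to x$ for some points $y_n$ and integers $k_n\ge1$. If $f$ preserves $m$, then $\Omega(f)=M$ by Poincaré recurrence.

**Theorem.**

1. *If $f\in\mathcal P$ and $x\in\Omega(f)$, then every neighborhood of $f$ in $\mathcal D$ contains a map for which $x$ is periodic.*
2. *For $f$ in a residual subset of $\mathcal P$, the periodic points of $f$ are dense in $\Omega(f)$.*

These are Theorems A, B and B′ of Gan and Shi [GS]. There is no orientability or integrability assumption on $E^c$.

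### Previous work

For $r=1$ the closing lemma holds for all diffeomorphisms, by Pugh [P] and, in the volume-preserving case, Pugh and Robinson [PR]. For $r\ge2$, the proof in [GS] is the only proof of the Theorem that I know of.

That proof constructs periodic center curves and lifts the dynamics to their normal bundles. It then applies the persistence theory of normally hyperbolic leaf immersions [HPS] and estimates how a leaf conjugacy moves, separately for global and local perturbations. A degree argument handles returns that reverse the orientation of $E^c$. The volume-preserving case also uses the density of accessibility and the resulting Kolmogorov property [HHU, BW].

Shi and Wang [SW] extended this method to close chain recurrent points, assuming dynamical coherence and an invariant orientation of $E^c$.

### What is new

The contribution of this paper is the proof, which makes two simplifications.

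* One minimization lemma (Section 3) replaces the center curves, the normal hyperbolicity theory, the leaf conjugacy estimates and the degree argument. We differentiate along a single orbit segment of the *perturbed* map, using that map's own invariant splitting. Thus we never compare perturbed and unperturbed orbits at intermediate times.
* In the volume-preserving case, the same lemma and Poincaré recurrence give a closed curve transverse to $E^s\oplus E^u$. This removes the use of accessibility and ergodicity.

Three ideas are retained from [GS]: composing $f$ with a flow transverse to $E^s\oplus E^u$, distinguishing returns by orientation, and thickening a closed transversal to a divergence-free field. The last is classical in foliation theory; compare [S]. The penalized minimization is the elementary, finite-dimensional form of Ekeland's principle [E].

## 2. Setup

We use only one fact about partial hyperbolicity, the standard persistence of the splitting, which follows from the cone-field criterion (see [BDV, Appendix B]).

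**Persistence.** The set $\mathcal P$ is open in $\mathcal D$, and the splitting $E^s_g(z)\oplus E^c_g(z)\oplus E^u_g(z)$ is jointly continuous in $(g,z)$. Write $v=v^s+v^c+v^u$ for the corresponding decomposition of a vector. Each $f\in\mathcal P$ has a neighborhood $\mathcal U$ and constants $C>0$, $0<\lambda<1$ such that
$$|Dg^jv^s|+|Dg^{-j}v^u|\le C\lambda^j|v|\qquad(g\in\mathcal U,\ v\in TM,\ j\ge0).\tag{1}$$
Changing the Riemannian metric only changes $C$. *Components of vectors always refer to the splitting of the map being iterated.*

The substance of the Theorem is the following statement. The routine deduction of the Theorem from it is in Section 5.

**Proposition.** *Let $f\in\mathcal P$ and $x\in\Omega(f)$. For all neighborhoods $\mathcal U\subset\mathcal D$ of $f$ and $B\subset M$ of $x$, some $g\in\mathcal U$ has a periodic point in $B$.*

We argue by contradiction. Throughout Sections 3 and 4 we assume:

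> **(H)** No $g\in\mathcal U$ has a periodic point in $B$.

This assumption survives shrinking $\mathcal U$ and $B$. We may therefore take $B$ to be a closed coordinate ball centered at $x$. Identify it with a ball in $\mathbb R^d$, and use a Riemannian metric that is Euclidean on $B$. This metric need not induce $m$.

Shrinking further, we assume that (1) holds and that some constant vector $e\in\mathbb R^d$ is transverse to $E^s_g\oplus E^u_g$ on $B$ for every $g\in\mathcal U$. Its center component $e^c(z)$ then spans $E^c_g(z)$ for $z\in B$.

A *return* is a triple $(g,y,k)$ with $g\in\mathcal U$, $k\ge1$ and $y,g^ky\in B$. Its *multiplier* is the number $\kappa\ne0$ defined by
$$Dg^k\,e^c(y)=\kappa\,e^c(g^ky).$$
Its *sign* is the sign of $\kappa$. For fixed $k$, the sign is locally constant in $(g,y)$.

We say that returns $(g_n,y_n,k_n)$ *converge to* a point $a\in\operatorname{int}B$ if
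$$g_n\to f,\qquad y_n\to a,\qquad g_n^{k_n}y_n\to a.$$
In that case $k_n\to\infty$, since otherwise $a$ would be periodic for $f$, contrary to (H).

## 3. The minimization lemma

Call a $C^\infty$ vector field *admissible* if its flow lies in $\mathcal D$. In the general case every field is admissible. In the volume-preserving case the admissible fields are the divergence-free ones.

**Lemma.** *Assume (H). Let $X$ be an admissible field, possibly zero, with flow $\phi_t$. Let $(g_n,y_n,k_n)$ be returns converging to $a$.*

*After passing to a subsequence, there are $t_n\to0$ and returns $(h_n,p_n,k_n)$, with $h_n=\phi_{t_n}\circ g_n$, that converge to $a$ and have the same signs as the given returns. Writing $q_n=h_n^{k_n}p_n$, they satisfy:*

**(a)** *$(q_n-p_n)/|q_n-p_n|$ tends to a unit vector orthogonal to $E^s_f(a)\oplus E^u_f(a)$;*

**(b)** *their multipliers tend to $1$;*

**(c)** $\displaystyle w_n:=\sum_{j=1}^{k_n}Dh_n^{\,k_n-j}\,X^c(h_n^jp_n)\longrightarrow0.$

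**Proof.** We take $n$ large and drop it from the notation. All limits are as $n\to\infty$. Put
$$\varepsilon=|g^ky-y|^{1/2},\qquad G(p,t)=(\phi_t\circ g)^k(p).$$
Then $\varepsilon>0$ by (H), and $\varepsilon\to0$. In particular, $\phi_t\circ g\in\mathcal U$ whenever $|t|\le2\varepsilon$.

Let $K$ be the set of $(p,t)\in B\times[-2\varepsilon,2\varepsilon]$ for which $(\phi_t\circ g,p,k)$ is a return with the same sign as $(g,y,k)$. It contains $(y,0)$. It is compact, because $B$ is compact and the sign is locally constant. Choose $(p,t)\in K$ minimizing
$$J(p,t)=|G(p,t)-p|+\varepsilon\big(|p-y|+|t|\big),$$
and put $h=\phi_t\circ g$ and $q=h^kp$.

Since $J(p,t)\le J(y,0)=\varepsilon^2$, we have
$$|p-y|+|t|\le\varepsilon,\qquad |q-p|\le\varepsilon^2 .$$
So the new returns converge to $a$, and $(p,t)$ is an interior point of $K$ in $\mathbb R^d\times\mathbb R$.

By (H), $q\ne p$. Define a matrix and a unit covector on $\mathbb R^d$ by
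$$A=Dh^k(p),\qquad \xi(v)=\Big\langle \frac{q-p}{|q-p|},\,v\Big\rangle .$$
The first term of $J$ is differentiable at the minimum, and the second is $\varepsilon$-Lipschitz in each variable. Hence
$$\|\xi A-\xi\|\le\varepsilon,\qquad |\xi(\partial_tG)|\le\varepsilon .\tag{2}$$
Pass to a subsequence along which $\xi$ converges to a unit covector $\xi_*$.

*Proof of (a).* By (1) and (2),
$$\begin{aligned}
|\xi(v)|&\le|\xi(Av)|+\varepsilon|v|\le(C\lambda^k+\varepsilon)|v| &&\text{for } v\in E^s_h(p),\\
|\xi(v)|&\le\|\xi A\|\,|A^{-1}v|\le(1+\varepsilon)C\lambda^k|v| &&\text{for } v\in E^u_h(q).
\end{aligned}$$
Since $k\to\infty$ and the splitting is continuous, $\xi_*$ vanishes on the hyperplane $E^s_f(a)\oplus E^u_f(a)$. Thus
$$\ker\xi_*=E^s_f(a)\oplus E^u_f(a),\tag{3}$$
which is (a).

*Proof of (b).* By (3), the numbers $\xi(e^c(p))$ and $\xi(e^c(q))$ have the same nonzero limit. Applying the first inequality of (2) to $e^c(p)$ gives
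$$\kappa\,\xi(e^c(q))-\xi(e^c(p))\to0 .$$
Therefore $\kappa\to1$.

*Proof of (c).* By the chain rule,
$$\partial_tG=\sum_{j=1}^kDh^{k-j}X(h^jp)=v_s+w+Av_u,$$
where
$$v_s=\sum_{j=1}^kDh^{k-j}X^s(h^jp)\in E^s_h(q),\qquad
v_u=\sum_{j=1}^kDh^{-j}X^u(h^jp)\in E^u_h(p).$$
By (1), both $v_s$ and $v_u$ have norm at most $C\|X\|_{C^0}/(1-\lambda)$. Hence $\xi(v_s)\to0$ and $\xi(v_u)\to0$ by (3).

The first inequality of (2) now gives $\xi(Av_u)\to0$, and the second then gives $\xi(w)\to0$. But $w$ is a multiple of $e^c(q)$, and $\xi(e^c(q))$ has a nonzero limit. So $w\to0$. ∎

## 4. Proof of the Proposition

We contradict (c) by choosing $X$ so that all terms of the sum point the same way and the last term stays away from zero.

### Step 1. An invariant notion of positivity

By (b) with $X=0$, no sequence of negative returns converges to $x$. So, after shrinking $\mathcal U$, there is an open ball $U\subset B$ centered at $x$ such that
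$$\text{every return }(g,y,k)\text{ with }y,\,g^ky\in U\text{ has positive sign.}\tag{4}$$

For $g\in\mathcal U$, call a vector $v\in T_zM$ *$g$-positive* if there is $j\in\mathbb Z$ such that $g^jz\in U$ and $Dg^jv^c$ is a positive multiple of $e^c(g^jz)$. By (4), this then holds for *every* $j$ with $g^jz\in U$. Three properties follow directly.

* **Invariance.** $Dg$ sends $g$-positive vectors to $g$-positive vectors.
* **Convexity.** The $g$-positive vectors in $T_zM$ form an open half-space or the empty set.
* **Openness.** The pairs $(g,v)$ such that $v$ is $g$-positive form an open subset of $\mathcal U\times TM$, since the condition is open for each fixed $j$.

### Step 2. The vector field

**Claim.** *There are a point $a\in U\cap\Omega(f)$ and an admissible field $X$ with $X(a)\neq0$ such that, for all $g$ near $f$, every nonzero value of $X$ is $g$-positive.*

If $\mathcal D=\mathrm{Diff}^r(M)$, take $a=x$ and $X=\rho e$, where $\rho\ge0$ is a smooth function supported in $U$ with $\rho(x)>0$.

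The rest of this step treats $\mathcal D=\mathrm{Diff}^r_m(M)$. Call a piecewise $C^1$ curve *positive* if all its velocities, including the one-sided ones, are $f$-positive.

*A positive loop.* Since $x\in\Omega(f)$, there are returns $(f,y_n,k_n)$ converging to $x$. Apply (a) to them with $X=0$. For large $n$ we obtain an iterate $F=f^{k_n}$ and a point $p$ such that the straight segment $[p,Fp]$ lies in $U$ and is everywhere transverse to $E^s_f\oplus E^u_f$. Replacing $e$ by $-e$ if necessary, which changes no multiplier, we may assume that this segment is positive.

By openness, $p$ has an open neighborhood $V\subset U\cap F^{-1}U$ such that every segment from a point of $V$ to a point of $F(V)$ is positive. By Poincaré recurrence, there are $z\in V$ and $N\ge2$ with $F^Nz\in V$. Put $\sigma=[z,Fz]$. The arcs
$$F\sigma,\quad F^2\sigma,\quad\dots,\quad F^{N-1}\sigma,\quad[F^Nz,Fz]$$
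are positive, by invariance and the choice of $V$. They form a loop based at $Fz\in U$.

To smooth this loop, embed $M$ in a Euclidean space, convolve the loop with a narrow nonnegative kernel, and project back to $M$. As the kernel narrows, the velocities accumulate only on convex combinations of the two one-sided velocities at a common parameter value. These combinations form a compact set of $f$-positive vectors. By openness, we obtain a $C^\infty$ positive loop $\gamma:\mathbb R/\mathbb Z\to M$ through some point $a\in U$. This point is non-wandering, since $\Omega(f)=M$.

*Thickening the loop.* A parallel orthonormal normal frame identifies the normal disc bundle of $\gamma$ with
$$T=\big(\mathbb R\times\{v\in\mathbb R^{d-1}:|v|<2\delta\}\big)\big/\big((s+1,v)\sim(s,Rv)\big)$$
for some orthogonal matrix $R$. The field $\partial_s$, the function $|v|$ and the density $|ds\,dv|$ are well defined on $T$. For small $\delta$, the normal exponential map $\Gamma:T\to M$ is a local diffeomorphism, and $D\Gamma(\partial_s)$ is everywhere $f$-positive.

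Write $\Gamma^*m=\mu\,|ds\,dv|$. Choose a smooth function $\beta\ge0$ that equals $1$ near $0$ and vanishes on $[\delta,\infty)$. The field
$$Z=\mu^{-1}\beta(|v|)\,\partial_s$$
has compact support in $T$. Its divergence with respect to $\Gamma^*m$ is $\mu^{-1}\partial_s\big(\beta(|v|)\big)=0$. Push it forward to $M$ by setting
$$X(z)=\sum_{\Gamma(\zeta)=z}D\Gamma\,Z(\zeta).$$
Locally this is a finite sum of smooth divergence-free fields, so $X$ is admissible.

The values of $X$ are nonnegative combinations of vectors in the compact set $\{D\Gamma(\partial_s):|v|\le\delta\}$. By openness, this set consists of $g$-positive vectors for all $g$ near $f$. By convexity, every nonzero value of $X$ is then $g$-positive, and $X$ does not vanish on $\gamma$. This proves the Claim.

### Step 3. The contradiction

Take $a$ and $X$ from the Claim. Since $a\in\Omega(f)$, there are returns $(f,y_n,k_n)$ converging to $a$. Apply the Lemma to these returns and to $X$.

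For large $n$, each vector $Dh_n^{\,k_n-j}X(h_n^jp_n)$ is zero or $h_n$-positive, and it is based at $q_n\in U$. So every term of $w_n$ is a nonnegative multiple of $e^c(q_n)$. Keeping only the term $j=k_n$ gives
$$|w_n|\ \ge\ |X^c(q_n)|\ \longrightarrow\ |X^c(a)|>0,$$
where the last inequality holds because $X(a)$ is $f$-positive. This contradicts (c). Hence (H) is false, and the Proposition is proved. ∎

**Remark.** Suppose that $Df$ preserves an orientation of $E^c$, and let $X$ be any smooth field everywhere transverse to $E^s\oplus E^u$. Then Steps 1 and 2 are unnecessary, and the Lemma and Step 3 use (H) only for the maps $\phi_t\circ f$. So there are $t_n\to0$ and periodic points of $\phi_{t_n}\circ f$ converging to $x$. This recovers the global perturbation statement of [GS, Theorem 1.1].

## 5. Proof of the Theorem

The remaining arguments are standard, and we include them for completeness.

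**Local moves.** Around any point of $M$ there are arbitrarily small charts, centered at that point, in which $m$ is Lebesgue measure. To get one, replace the first coordinate $z_1$ of any chart by the integral of the density from $0$ to $z_1$. Let $\mathrm{vol}$ be the standard volume form in such a chart.

If $Y$ is a divergence-free affine vector field, then $\iota_Y\mathrm{vol}=\mathrm d\omega_Y$ for a form $\omega_Y$ depending linearly on $Y$. Fix a bump function $\rho$ supported in the chart and equal to $1$ near $0$. Define $\widetilde Y$ by
$$\iota_{\widetilde Y}\mathrm{vol}=\mathrm d(\rho\,\omega_Y).$$
This field is divergence-free and equals $Y$ near $0$. Its time-one map $\psi$ preserves $m$, is supported in the chart, and tends to the identity in $C^\infty$ as $Y\to0$.

With $Y$ constant, $\psi$ moves $0$ to any prescribed nearby point. With $Y$ linear and traceless, $\psi$ fixes $0$ and has any prescribed derivative in $\mathrm{SL}_d(\mathbb R)$ near $I$.

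**Part 1.** The Proposition gives $g_n\to f$ in $\mathcal D$ and periodic points $p_n$ of $g_n$ with $p_n\to x$. Choose local moves $\psi_n\to\mathrm{id}$ with $\psi_n(x)=p_n$. Then $\psi_n^{-1}g_n\psi_n\to f$ in $\mathcal D$, and $x$ is periodic for each of these maps.

**Part 2.** For $W$ in a countable base of open sets of $M$, let $\mathcal O_W$ be the set of $g\in\mathcal P$ such that
$$g^kp=p\quad\text{and}\quad\det(Dg^k(p)-I)\ne0$$
for some $p\in W$ and $k\ge1$. This set is open, by the implicit function theorem.

Suppose that $g\in\mathcal P$ has a periodic point $p\in W$ of least period $k$, and put $A=Dg^k(p)$. Compose $g$ with a local move that fixes $p$ and is supported away from the rest of its orbit. This replaces $A$ by $LA$, for any chosen $L\in\mathrm{SL}_d(\mathbb R)$ near $I$.

The function $L\mapsto\det(LA-I)$ is analytic on the connected group $\mathrm{SL}_d(\mathbb R)$. It is not identically zero, because $d\ge2$ and $LA$ ranges over all matrices of determinant $\det A$. So it is nonzero at points arbitrarily close to $I$, and $g\in\overline{\mathcal O_W}$.

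By the Proposition, it follows that $f\in\overline{\mathcal O_W}$ whenever $f\in\mathcal P$ and $W$ meets $\Omega(f)$. The boundary of an open set is nowhere dense, so
$$\mathcal R=\mathcal P\setminus\bigcup_W\partial\mathcal O_W$$
is residual in $\mathcal P$. If $f\in\mathcal R$ and $W$ meets $\Omega(f)$, then $f\in\mathcal O_W$, so $f$ has a periodic point in $W$. Thus the periodic points of $f$ are dense in $\Omega(f)$. ∎
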